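\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\shP}{\mathsf{\#P}}
\newcommand{\shSAT}{\mathsf{\#SAT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Hardness and homology 3-spheres and filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg and Samperton proved that, for each finite non-abelian simple
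group $G$, counting the $G$-quotients of the fundamental group of a homology
3-sphere is parsimoniously $\shP$-complete, even when every non-trivial
homomorphism to $G$ is onto.  We give a short proof.  Its main gadget is a
\emph{filter}: a replacement for a handlebody that deletes prescribed
homomorphisms to $G$, creates none, and preserves homology.  We place
filters between the cells of a rectangular grid, one for each constraint of
a satisfiability problem.  The argument needs no reversible circuits, no
wreath products, and no rigidity theorems for arithmetic groups.  Like the
original, it starts from a theorem of Dunfield and Thurston.  In a
supplement, we also remove that theorem's dependence on the classification
of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

For a connected space $X$ and a group $J$, write
\[ \Hom(X,J) = \{f:\pi_1(X) \to J\} \]
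for the set of homomorphisms, and write $Q(X,J)$ for the set of kernels of
the surjective ones.  Throughout, $G$ is a fixed finite non-abelian simple
group and $K = \Aut(G)$.  The group $K$ acts freely on surjections to $G$,
and $\#Q(X,G)$ is the number of its orbits.  Our purpose is to reprove the
following theorem.

\begin{theorem}[Kuperberg--Samperton \cite{KS}] \label{th:main}
For triangulated homology 3-spheres $M$, the counting problem $\#Q(M,G)$
is parsimoniously $\shP$-complete.  More precisely, it lies in $\shP$, and
for every $c \in \shP$ there is a polynomial-time map $x \mapsto M_x$ to
triangulated homology 3-spheres such that
\[ \#Q(M_x,G) = c(x), \qquad
   Q(M_x,J) = \emptyset \quad \text{for all subgroups } 1 < J < G. \]
\end{theorem}

\begin{corollary}[\cite{KS}]
The existence of a non-trivial homomorphism $\pi_1(M) \to G$ is
$\NP$-complete for homology 3-spheres $M$, under the promise that all such
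homomorphisms are onto.  For fixed $n \ge 5$, so is the existence of a
connected $n$-sheeted cover, under the promise that there is no connected
cover of degree $k$ with $1<k<n$.
\end{corollary}

\begin{proof}
Both problems are in $\NP$.  For hardness, apply Theorem~\ref{th:main} to
$c = \shSAT$, with $G = \Alt(n)$ for the second statement.  Since
$\pi_1(M_x)$ is perfect, any action of it on at most $n$ points is a
homomorphism to $\Alt(n)$, which is then trivial or onto.
\end{proof}

Here is the plan.  We first make a homology ball $P$, the \emph{cell}, whose
non-trivial homomorphisms to $G$ are surjective and form four $K$-orbits.
A rectangular array of cells gives a homology sphere whose fundamental
group is a free product, so each cell chooses its homomorphism independently
of the others.  Between each two neighboring cells we then take a handlebody
that carries both of their fundamental groups, and replace it by a
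\emph{filter}.  The filter admits a pair of homomorphisms only if both are
trivial, or if they encode an allowed pair of symbols using the same
element of $K$.  What survives is the trivial homomorphism, together with
one $K$-orbit for each solution of a constraint problem on the grid.  The
cell and the filters come from a single Heegaard gluing argument,
Lemma~\ref{l:gadgets}.

\subsection{Related work}

The proof in \cite{KS} simulates a reversible circuit by a mapping class
of one large Heegaard surface.  A mapping class can permute homomorphisms
but cannot discard them.  That proof therefore passes through several
reversible circuit models, the last of which detects trivial
homomorphisms (``zombies'') and mismatched automorphisms of $G$.  Its gates
must be controlled exactly, not just up to $K$, which requires a generation
theorem for certain subgroups of wreath products (``Rubik groups'').
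Finally, it puts the gates in the Torelli group by means of the congruence
subgroup property and the Margulis normal subgroup theorem.

We use none of these steps.  A filter discards zombies and mismatches just
as it discards any other forbidden pair.  It is specified by a $K$-invariant
set, so control up to $K$ is enough.  The Torelli group is handled by
normality and one Dehn twist.

We do keep two things from \cite{KS}.  One is the starting point,
Theorem~\ref{th:dt} of Dunfield and Thurston \cite{DT}.  The other is the
idea of using Torelli elements that fix all non-surjective homomorphisms,
and of finding them by comparing cardinalities.  Proposition~\ref{p:refine}
is a weak form of the refinement in \cite[Sec.~4.2]{KS}, and we prove it
directly.  Apart from textbook facts, Theorem~\ref{th:dt} is the only result
that our proof quotes.  Section~\ref{ss:cfsg}, which the proof does not
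depend on, reduces it to an elementary stabilization theorem.

Replacing a handlebody by a manifold with the same boundary and the same
homological behavior is known in the theory of finite type invariants as
Lagrangian-preserving surgery \cite{AL}.  Closed 3-manifolds with prescribed
finite quotients are constructed probabilistically in \cite{DT,SW}.  Our
grid encoding is a variant of the Cook--Levin tableau.

There are analogous hardness results for knots and links \cite{KR,KS2}.
More recently, Samperton and Wei{\ss} \cite{SaW} used counting constraint
satisfaction to treat finitely presented groups and all non-abelian finite
targets, and Galindo \cite{Ga} proved a dichotomy for quantum invariants
using graph manifolds.  These last two results are for Turing reductions and
do not concern homology spheres, so they do not give Theorem~\ref{th:main}.

\section{Complexity and algorithms}

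\subsection{Counting problems}
\label{ss:counting}

A function is in $\shP$ if it counts the polynomial-length witnesses accepted
by a polynomial-time verifier.  A \emph{parsimonious reduction} is a
polynomial-time map of inputs that preserves the count.  By the Cook--Levin
theorem, every problem in $\shP$ reduces parsimoniously to $\shSAT$, the
problem of counting the satisfying assignments of a formula in conjunctive
normal form \cite[Thm.~17.10]{AB}.

The problem $\#Q(M,G)$ is in $\shP$.  Indeed, a triangulation yields a
presentation of $\pi_1(M)$ in polynomial time.  A witness assigns elements
of $G$ to the generators, and it is accepted if it satisfies the relations,
generates $G$, and comes first lexicographically in its $K$-orbit.

\subsection{Grids}

Let $A = \{0,1\}^2$.  A \emph{grid problem} consists of a rectangular array
of \emph{sites}, and a relation $R_{uv} \subseteq A \times A$ for each pair
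of adjacent sites, where $u$ is to the left of or below $v$.  A
\emph{solution} is a labeling $s$ of the sites by $A$ such that
$(s(u),s(v)) \in R_{uv}$ for all these pairs.

\begin{lemma} \label{l:grid}
$\shSAT$ reduces parsimoniously to counting the solutions of a grid problem.
\end{lemma}

\begin{proof}
Suppose that the formula has $n$ variables and $m$ clauses.  By adding new
variables that are forced to be true, we may assume $n \ge 2$ and $m \ge 1$.
Let $\ell_{ij}(x) = 1$ if giving the $i$th variable the value $x$ makes a
literal of the $j$th clause true, and let $\ell_{ij}(x) = 0$ otherwise.  On
labels $(x_{ij},y_{ij}) \in A$ of an $n \times m$ array, impose
\[ x_{i,j+1} = x_{ij}, \qquad y_{1j} = \ell_{1j}(x_{1j}), \qquad
   y_{i+1,j} = y_{ij} \vee \ell_{i+1,j}(x_{i+1,j}), \qquad y_{nj} = 1. \]
Each condition concerns one site or two adjacent sites, so it can be included
in some $R_{uv}$.  The first says that the $x_{ij}$ describe one assignment,
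the next two determine the $y_{ij}$ from it, and the last says that it
satisfies every clause.
\end{proof}

\section{Group theory}

\subsection{Representation sets}

Let $\Sigma_g$ be the closed, oriented, pointed surface of genus $g$, with
standard generators $a_i,b_i$ and relation $\prod_i [a_i,b_i] = 1$.  We write
a homomorphism $f \in \Hom(\Sigma_g,G)$ as a list of $g$ \emph{handles}
$(f(a_i),f(b_i))$.  The pointed, oriented mapping class group
$\MCG_*(\Sigma_g)$ acts by $\phi f = f \circ \phi_*^{-1}$, and this action
commutes with that of $K$.  The Torelli group $\Tor_*(\Sigma_g)$ is the kernel
of the action on $H_1(\Sigma_g;\Z)$, so it fixes every homomorphism to an
abelian group.

The \emph{Schur class} of $f$ is $\sch(f) = f_*[\Sigma_g]$, an element of
the finite group $H_2(G;\Z)$.  Every element is the Schur class of some $f$
in some genus.  The class is invariant under mapping classes, is additive
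when two homomorphisms are concatenated as lists, and vanishes if $f$
factors through a free group.  Put
\begin{align*}
D_g &= \{f \in \Hom(\Sigma_g,G) \mid f \text{ is not onto}\}, \\
R^0_g &= \{f \in \Hom(\Sigma_g,G) \mid f \text{ is onto and } \sch(f) = 0\},
\qquad \Omega_g = R^0_g/K.
\end{align*}

\begin{theorem}[Dunfield--Thurston {\cite[Thm.~7.4]{DT}}] \label{th:dt}
For all large $g$, the image of $\MCG_*(\Sigma_g)$ in $\Sym(\Omega_g)$
contains $\Alt(\Omega_g)$.
\end{theorem}

\begin{lemma} \label{l:count}
There is a constant $r$ such that, for $g \ge r$, any list of $g-r$ pairs
of elements of $G$ extends to an element of $R^0_g$ whose last $r$ handles
generate $G$.  Consequently $|R^0_g| \ge |G|^{2g-2r}$, and
$|D_g| < |\Omega_g|$ for large $g$.
\end{lemma}

\begin{proof}
As $G$ is perfect, we can append handles to make the product of all the
commutators trivial.  Next append a homomorphism with the opposite Schur
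class, and then the handles $(1,z)$ for all $z \in G$.  Each step has
finitely many cases, so at most a constant number $r$ of handles is used.
Pad with copies of $(1,1)$ to use exactly $r$.  For the last claim,
a proper subgroup has at most $|G|/2$ elements, so
$|D_g| \le 2^{|G|}(|G|/2)^{2g}$, whereas $|\Omega_g| \ge |G|^{2g-2r}/|K|$.
\end{proof}

\subsection{Theorem~\ref{th:dt} in the Torelli group}

Let $N_g$ be the subgroup of $\Tor_*(\Sigma_g)$ that fixes every element
of $D_g$.

\begin{proposition} \label{p:refine}
For all large $g$, the image of $N_g$ in $\Sym(\Omega_g)$ contains
$\Alt(\Omega_g)$.
\end{proposition}

\begin{proof}
Both $\Tor_*(\Sigma_g)$ and $N_g$ are normal in $\MCG_*(\Sigma_g)$.  By
Theorem~\ref{th:dt} and the simplicity of $\Alt(\Omega_g)$, the image of
each of them is either trivial or contains $\Alt(\Omega_g)$.

Choose $x,y \in G$ with $c = [x,y] \ne 1$, let $w$ be the list of all handles
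$(1,z)$ with $z \in G$, and consider
\[ f = \bigl(\, w,\ (x,y) \ \big|\ (y,x),\ w,\ (1,1),\dots,(1,1) \,\bigr). \]
The surface relation holds even if $x$, $y$ and the $z$ are treated as free
letters.  Thus $f$ factors through a free group and lies in $R^0_g$.  The
Dehn twist about the separating curve indicated by the bar is in
$\Tor_*(\Sigma_g)$.  It conjugates the handles on the left by $c^{\pm 1}$
and fixes those on the right.  Each side generates $G$, so if the result
were $\alpha \circ f$ with $\alpha \in K$, then $\alpha$ would be both the
identity and conjugation by $c^{\pm 1}$.  This is impossible because $G$
has trivial center.

Hence the image of $\Tor_*(\Sigma_g)$ contains $\Alt(\Omega_g)$.  By
Lemma~\ref{l:count}, the index of $N_g$ in $\Tor_*(\Sigma_g)$ is at most
$|D_g|! < |\Alt(\Omega_g)|$.  So $N_g$ does not act trivially either.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

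\subsection{Cells and filters}

Let $H$ be an (orientable) handlebody.  Since $\pi_1(\partial H) \to
\pi_1(H)$ is onto, we regard $\Hom(H,J)$ as a subset of $\Hom(\partial H,J)$
for any group $J$.  A \emph{filter} for a set $S \subseteq \Hom(H,G)$ is a
compact, connected 3-manifold $X$ with an identification $\partial X =
\partial H$, such that restriction to the boundary gives bijections
\[ \Hom(X,G) \to S, \qquad
   \Hom(X,J) \to \Hom(H,J) \quad \text{for all abelian } J. \]

\begin{lemma} \label{l:gadgets} \leavevmode
\begin{enumerate}
\item If $S \subseteq \Hom(H,G)$ is $K$-invariant and contains all
non-surjective homomorphisms, then $S$ has a filter.
\item There is a compact, connected, orientable 3-manifold $P$ with
$\partial P = S^2$ and $H_1(P) = 0$, together with surjections
$\rho_s:\pi_1(P) \to G$ for $s \in A$, such that every non-trivial element
of $\Hom(P,G)$ is $\alpha\rho_s$ for a unique pair $(\alpha,s) \in K \times A$.
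\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k \ge 0$ and let $g$ be large.  Let $H_g$ be the handlebody bounded by
$\Sigma_g$ in which the $a_i$ bound disks.  Let $W$ be $\Sigma_g \times [0,1]$
with 2-handles attached along $b_{k+1},\dots,b_g$ in $\Sigma_g \times \{1\}$.
For $\phi \in N_g$, glue $H_g$ to $\Sigma_g \times \{0\}$ by $\phi$ to get
\[ X_\phi = H_g \cup_\phi W, \qquad \partial X_\phi = \Sigma_k. \]
Inside $\Hom(\Sigma_g,J)$, let $I(J)$ be the set of homomorphisms that kill
$a_1,\dots,a_g$, and let $F(J)$ be the set of those that kill
$b_{k+1},\dots,b_g$.  By van Kampen's theorem, $\pi_1(X_\phi)$ is a quotient
of $\pi_1(\Sigma_g)$ and
\[ \Hom(X_\phi,J) = \phi I(J) \cap F(J). \]
Restriction to $\partial X_\phi$ forgets the last $g-k$ handles.  In
particular, it maps
\begin{equation} \label{e:if}
I(J) \cap F(J) = \bigl\{ \bigl((1,x_1),\dots,(1,x_k),(1,1),\dots,(1,1)\bigr)
    \bigm| x_i \in J \bigr\}
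\end{equation}
bijectively onto $\Hom(H_k,J)$.  Since $\phi$ is in the Torelli group,
\begin{equation} \label{e:ab}
\Hom(X_\phi,J) = I(J) \cap F(J) \qquad \text{for abelian } J.
\end{equation}

Now write $I = I(G)$ and $F = F(G)$, and note that $I \subseteq D_g \cup
R^0_g$.  Let $T \subseteq F \cap R^0_g$ be any $K$-invariant set with
$|T| \le |I \cap R^0_g|$.  We claim that $\phi \in N_g$ can be chosen so that
\begin{equation} \label{e:t}
\Hom(X_\phi,G) = (I \cap F \cap D_g) \cup T.
\end{equation}
By Lemma~\ref{l:count},
\[ |R^0_g \smallsetminus F| \ge |G|^{2g-2r} - |G|^{g+k} \ge |G|^g = |I|. \]
So we can add $K$-orbits from $R^0_g \smallsetminus F$ to $T$ to make a set
$T'$ of the same size as $I \cap R^0_g$.  The group $\Alt(\Omega_g)$ is
transitive on subsets of any given size, so Proposition~\ref{p:refine}
provides $\phi \in N_g$ with $\phi(I \cap R^0_g) = T'$.  Since $\phi$ fixes
$D_g$ pointwise, $\phi I = (I \cap D_g) \cup T'$.  Intersecting with $F$
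gives \eqref{e:t}.

For part (1), identify $H$ with $H_k$, view $S$ as a subset of $I \cap F$ by
\eqref{e:if}, and let $T$ consist of its surjective members.  The right side
of \eqref{e:t} is then $S$, and together with \eqref{e:ab} this says that
$X_\phi$ is a filter for $S$.

For part (2), take $k = 0$, so that \eqref{e:if} contains only the trivial
homomorphism.  The sets $I \cap R^0_g$ and $F \cap R^0_g$ are both in
bijection with the generating $g$-tuples of $G$.  For large $g$ we may
therefore let $T$ be a union of four $K$-orbits, with representatives
$\rho_s$.  Then $P = X_\phi$ has the stated homomorphisms by \eqref{e:t},
and $H_1(P) = 0$ by \eqref{e:ab}.
\end{proof}

\subsection{End of the proof}

By Section~\ref{ss:counting} and Lemma~\ref{l:grid}, it remains to convert a
grid problem, in polynomial time, into a triangulated homology sphere $M$
such that all non-trivial elements of $\Hom(M,G)$ are onto and $\#Q(M,G)$
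is the number of solutions.

\smallskip
\noindent\emph{Step 1: The manifold.}
Identify $\partial P$ with the boundary of a cube.  Choose four disjoint
handlebodies in $P$, one for each side face, such that each meets $\partial P$
exactly in a small standard square at the center of its face, and each has
fundamental group mapping onto $\pi_1(P)$.  To obtain them, join the center
of each side face by an arc to a bouquet of loops generating $\pi_1(P)$, make
the four graphs disjoint by general position, and thicken them.

Take a copy $P_u$ of $P$ for each site $u$.  Glue these along their side faces
like a single layer of cubes, and cap the boundary sphere with a ball.  Call
the result $M_0$.  The union of the spheres $\partial P_u$ is the 2-skeleton of
a subdivided box, so it is simply connected and can serve as a basepoint.
Then $\pi_1(M_0)$ is the free product of the groups $\pi_1(P_u)$.  Thus
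$H_1(M_0) = 0$, and an element of $\Hom(M_0,G)$ is an arbitrary family of
homomorphisms $f_u \in \Hom(P,G)$.

For adjacent sites $u$ and $v$, the two handlebodies that meet their common
face join to form a handlebody $H_{uv}$.  The $H_{uv}$ are disjoint, and
\begin{equation} \label{e:onto}
\pi_1(H_{uv}) \to \pi_1(P_u) * \pi_1(P_v) \quad \text{is onto.}
\end{equation}
Let $S_{uv} \subseteq \Hom(H_{uv},G)$ consist of all non-surjective
homomorphisms, together with the restrictions of the pairs
\begin{equation} \label{e:pairs}
(f_u,f_v) = (\alpha\rho_s,\alpha\rho_t), \qquad
    \alpha \in K, \quad (s,t) \in R_{uv}.
\end{equation}
By Lemma~\ref{l:gadgets}, $S_{uv}$ has a filter $X_{uv}$.  We define $M$
by replacing every $H_{uv}$ in $M_0$ with $X_{uv}$.

\smallskip
\noindent\emph{Step 2: The effect of the filters.}
Let $E$ be the complement in $M_0$ of the interiors of the $H_{uv}$.  It is
connected, and $\pi_1(E) \to \pi_1(M_0)$ is onto.  By van Kampen's theorem,
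a homomorphism on $\pi_1(M)$ is a homomorphism on $\pi_1(E)$ together with
an extension, from each $\partial H_{uv}$, over the filter $X_{uv}$.  By the
definition of a filter, such an extension is unique, and it exists exactly
when the boundary homomorphism lies in $S_{uv}$.  In that case the boundary
homomorphism also extends uniquely over $H_{uv}$.  Hence restriction to $E$
gives a $K$-equivariant bijection
\begin{equation} \label{e:filter}
\Hom(M,G) \cong \{ f \in \Hom(M_0,G) \mid
    f|_{H_{uv}} \in S_{uv} \text{ for all adjacent } u,v \}.
\end{equation}
(Paths between basepoints do not matter, as $S_{uv}$ is invariant under
conjugation.)  If $f$ is onto, then so is its restriction to $E$, and
therefore so is the corresponding element of $\Hom(M,G)$.

The same argument shows that $\Hom(M,J) \cong \Hom(M_0,J)$ is trivial for
every abelian $J$, so $H_1(M) = 0$.  The closed 3-manifold $M$ is therefore
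orientable, and it is a homology sphere by Poincar\'e duality.

\smallskip
\noindent\emph{Step 3: The count.}
Each $f_u$ is trivial or onto.  By \eqref{e:onto}, the restriction
$f|_{H_{uv}}$ determines the pair $(f_u,f_v)$, and it is onto unless both
are trivial.  So $f|_{H_{uv}} \in S_{uv}$ if and only if either $f_u$ and
$f_v$ are both trivial or they have the form \eqref{e:pairs}.

Let $f$ belong to the right side of \eqref{e:filter}.  If one $f_u$ is
trivial, then so are its neighbors, and since the grid is connected, $f$ is
trivial.  Otherwise each $f_u$ is uniquely of the form $\alpha_u \rho_{s(u)}$.
The conditions \eqref{e:pairs} then say exactly that all of the $\alpha_u$
are equal and that $s$ is a solution.  Thus the non-trivial elements of
$\Hom(M,G)$ are all onto, and they form one $K$-orbit for each solution.
That is, $\#Q(M,G)$ is the number of solutions, and $Q(M,J) = \emptyset$
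for $1 < J < G$.

\smallskip
\noindent\emph{Step 4: The triangulation.}
Recall that a triangulation of the boundary of a compact 3-manifold extends
over its interior.  Triangulate $P$ once and for all so that its faces and its
four handlebodies are subcomplexes and opposite faces match under translation.
The triangulated handlebody $H_{uv}$ and the set $S_{uv}$ then depend only on
the relation $R_{uv}$ and on whether $uv$ is horizontal or vertical.  For each
of these finitely many cases, fix a filter and extend the triangulation of
$\partial H_{uv}$ over it.  These data depend only on $G$ and are built into
the algorithm.  Given a grid problem, the algorithm glues together a bounded
number of these fixed pieces per site and cones off the outer sphere.  It then
subdivides barycentrically to obtain a simplicial complex.  This takes
polynomial time, and Theorem~\ref{th:main} is proved. \qed

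\section{Final remarks and questions}

\subsection{Avoiding the classification}
\label{ss:cfsg}

Dunfield and Thurston deduce Theorem~\ref{th:dt} from the following result
by using the classification of finite simple groups.

\begin{theorem}[{\cite[Thm.~6.23]{DT}}, building on Livingston \cite{Li}]
\label{th:trans}
Let $J$ be a finite group.  For all large $g$, the group $\MCG_*(\Sigma_g)$
acts transitively on the surjections $\pi_1(\Sigma_g) \to J$ whose Schur class
in $H_2(J;\Z)$ is zero.
\end{theorem}

Theorem~\ref{th:trans} is proved by bordism and the pigeonhole principle.
Here is an elementary way to get from it to Theorem~\ref{th:dt}, which makes
Theorem~\ref{th:main} independent of the classification.  Step 1 is from
\cite{DT}, and Step 3 is Bochert's classical argument \cite{Bo}.  Step 2 uses
a Brunnian braid.  Iterated commutators play a similar role in
\cite{Ba,OP,Mo}, and Gilman's analogous theorem for free groups \cite{Gi}
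is a precedent for avoiding the classification.

\begin{proof}[Proof of Theorem~\ref{th:dt} from Theorem~\ref{th:trans}]
Let $\Pi$ be the image of $\MCG_*(\Sigma_g)$ in $\Sym(\Omega_g)$.

\emph{Step 1: $\Pi$ is 3-transitive.}
Surjections onto $G$ in distinct $K$-orbits are jointly surjective by Hall's
lemma \cite[Lem.~3.7]{DT}.  Also $H_2(G^3) = H_2(G)^3$ by the K\"unneth
formula, since $G$ is perfect.  So three distinct points of $\Omega_g$ are
represented by a surjection onto $G^3$ with Schur class zero, and we can apply
Theorem~\ref{th:trans} with $J = G^3$.

\emph{Step 2: Some non-trivial element of $\Pi$ moves at most a tenth of
$\Omega_g$.}
For a handle $h = (x,y)$, put $c(h) = [x,y]$.  A half twist $\sigma_i$ that
exchanges handles $i$ and $i+1$ acts on lists by
\[ (h_i,h_{i+1}) \mapsto \bigl(c(h_i)\,h_{i+1}\,c(h_i)^{-1},\ h_i\bigr). \]
For $i \ge 2$, let $\tau_i = \sigma_{i-2} \cdots \sigma_1$ (with $\tau_2 = 1$)
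and $u_i = \tau_i^{-1} \sigma_{i-1}^2 \tau_i$.  This carries the first handle
around the $i$th.  The formula shows that:
\begin{enumerate}
\item[(a)] $u_i$ replaces each handle by a conjugate of itself;
\item[(b)] $u_i$ fixes every list with $h_i = (1,1)$;
\item[(c)] if $c(h_1) = 1$, then $u_i$ conjugates $h_1$ by $c(h_i)$ and fixes
the other handles.
\end{enumerate}
Define $w_2 = u_2$ and $w_i = [w_{i-1},u_i]$.  By (a) and (b), the set of lists
with $h_i = (1,1)$ is preserved by every $u_j$ and fixed pointwise by $u_i$.
Hence $w_n$ fixes any list in which one of $h_2,\dots,h_n$ is $(1,1)$.  By
Lemma~\ref{l:count}, the fraction of $\Omega_g$ that it moves is at most
\[ (1-|G|^{-2})^{n-1}\,|G|^{2r}. \]
Fix $n$ so that this is at most $1/10$, and let $g \ge n+r$.

Commutators generate $G$ and its center is trivial.  So we can choose
$h_2,\dots,h_n$ in turn so that $z_2 = c(h_2)$ and $z_i = [z_{i-1},c(h_i)]$
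are all non-trivial.  Let $h_1 = (1,x)$, where $x$ does not commute with
$z_n$.  Pad this list and extend it by Lemma~\ref{l:count} to some
$f \in R^0_g$.  By (c), $w_n$ conjugates $h_1$ by $z_n$, which changes it,
and fixes the other handles, which generate $G$.  So $w_n$ moves the
$K$-orbit of $f$.

\emph{Step 3: $\Pi$ contains $\Alt(\Omega_g)$.}
Let $p \in \Pi$ be a non-trivial element whose support $U$ has the least
possible size $d$, so that $d \le |\Omega_g|/10$.  Fix $\omega \in U$.  Choose
$\gamma \in \Pi$ uniformly at random subject to $\omega \in \gamma U$ and
$p(\omega) \notin \gamma U$.  By 3-transitivity, each other point lies in
$\gamma U$ with probability $(d-1)/(|\Omega_g|-2) \le 1/10$.  So for some
$\gamma$, the set $V = U \cap \gamma U$ has at most $1 + (d-2)/10$ points.

The permutation $q = \gamma p \gamma^{-1}$ has support $\gamma U$, which $p$
does not preserve.  Thus $[p,q] = pqp^{-1}q^{-1}$ is non-trivial.  Its support
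lies in $V \cup pV \cup qV$, so $d \le 3 + 3(d-2)/10$, which gives $d \le 3$.
Therefore $p$ is a transposition or a 3-cycle.  By 3-transitivity, $\Pi$
contains all transpositions or all 3-cycles.
\end{proof}

\subsection{Witnesses}

It is remarked in \cite{KS} that the reduction there converts witnesses in
polynomial time in both directions.  The same is true here.  Represent
homomorphisms by $G$-valued 1-cocycles, and fix a cocycle on $P$ for each
$\rho_s$ that is trivial on $\partial P$.  A solution gives a cocycle on
$M_0$.  We restrict it to $E$ and extend it over each filter by a search of
bounded size.  Conversely, we restrict a cocycle on $M$ to $E$, extend it
over each $H_{uv}$, and read off the labels from the $f_u$.

\subsection{Explicit gadgets}

The only non-explicit objects in the proof are the cell and finitely many
filters.  An exhaustive search would find them, but we have no useful bound
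on their size.  Is there a small filter that deletes a single orbit of
surjections onto $\Alt(5)$?

\end{document}
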